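\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

\begin{document}

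\title[The exact $\mathbf L$-drift test for the ergodic CLT]{The exact $\mathbf L$-drift test for failure of the ergodic central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J05, 60F05; Secondary 60J22, 65C40}
\keywords{Markov chains, central limit theorem, $\mathbf L$-drift conditions, concentration functions, sector condition, unadjusted Langevin algorithm}

\begin{abstract}
We determine exactly when the $\mathbf L$-drift conditions of Bre\v{s}ar, Mijatovi\'c and Roberts rule out the central limit theorem (CLT) for an ergodic average of a Markov chain. The answer is an integral test built from the fastest descent that the conditions allow. If the integral diverges, the CLT fails under every centring. If it converges, some chain with the same drift functions satisfies the CLT. We also give a lower bound on the size of the fluctuations, which has the optimal order for polynomial drift functions.

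No topological assumptions are needed. Under a sector condition, and in particular for reversible chains, the observable may change sign in the tails. For the unadjusted Langevin algorithm with a polynomial-tailed target, we characterise all integrable observables that satisfy the CLT. This settles the two critical cases left open by Bre\v{s}ar, Mijatovi\'c and Roberts.
\end{abstract}

\maketitle

\section{Introduction}
Error estimates for an ergodic average of a Markov chain usually rest on the central limit theorem (CLT), which may be false if the chain makes long excursions. Bre\v{s}ar, Mijatovi\'c and Roberts~\cite[Thm~2.2]{BMR25} gave an integral test for its failure, which can be checked from the transition kernel through the $\mathbf L$-drift conditions of~\cite{BM26}. Their theorem concerns square-integrable observables that exceed their mean everywhere outside a compact set. It has no converse and does not say how large the fluctuations are. In this paper we find the optimal test, quantify the failure, and treat observables that change sign in the tails, such as the coordinates of a sampler on $\R^d$.

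\subsection{Lower drift conditions and excursions}
The $\mathbf L$-drift conditions involve a Lyapunov function $V$ and two scalar functions. The function $\varphi$ limits the speed at which $V(X)$ can descend, and $1/\Psi(r)$ bounds from below the probability that an excursion exceeds level $r$. A third function $h$ is a lower envelope of the centred observable.

The argument in~\cite{BMR25} counts the reward collected while $V(X)$ falls from $cr$ to $r$, for a fixed $c>1$. This ignores the rest of the descent and replaces $\Psi(r)$ by $\Psi(cr)$. We use instead the total reward $H(r)$ along the fastest deterministic descent from $r$ that $\varphi$ permits. A convexity argument shows that no random descent can collect less than $H(r)/3$ on average.

\subsection{Main contributions}
Theorem~\ref{thm:main} shows that the CLT fails when
\[
\int_0^\infty\frac{t\,\ud t}{\Psi(H^{-1}(t))}=\infty .
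\]
Theorem~\ref{thm:optimal} shows that this test cannot be improved for any choice of $\varphi$, $\Psi$ and $h$. The result contains~\cite[Thm~2.2]{BMR25} and is strictly stronger, for example when $\Psi$ is a stretched exponential. Its conclusion is also stronger: the probability that the sum lies in an interval of length $O(\sqrt n)$ tends to zero, wherever the interval is placed. Theorem~\ref{thm:fluct} extends this to larger scales.

The Feller property, compactness and local boundedness are not assumed. What remains is a hypothesis that prevents the reward of an excursion from being cancelled later. It suffices that one sublevel set of $V$ is petite and the negative part of the observable is square-integrable. Examples show that neither requirement can simply be dropped. Alternatively, for square-integrable observables, it suffices that the chain satisfies a sector condition. In that case $V$ may describe a single direction in the tails.

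\subsubsection{Application to the unadjusted Langevin algorithm}
For targets with polynomial tail index $v$, Theorem~\ref{thm:ULA} gives a necessary and sufficient condition for the CLT of an arbitrary integrable observable, at every step size. For instance, the CLT holds for $|x|^s$ exactly when $2s<v-2$, for a coordinate exactly when $v>4$, and for the indicator of a half-space exactly when $v>2$.

\subsection{Structure of the paper}
The general results are stated and compared with earlier work in Section~\ref{sec:results}, and Section~\ref{sec:ULA} presents the application. Their proofs are in Sections~\ref{sec:proofs} and~\ref{sec:ULAproofs}, respectively. Section~\ref{sec:technical} proves the auxiliary estimates used in Section~\ref{sec:proofs}.

\section{\texorpdfstring{$\mathbf L$}{L}-drift conditions and the exact test}
\label{sec:results}
\subsection{General assumptions and notation}
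Throughout, $X=(X_n)_{n\in\N}$, where $\N=\{0,1,\dots\}$, is an aperiodic, positive Harris recurrent chain on a standard Borel space $\cX$, with kernel $P$ and invariant law $\pi$. All functions are measurable. Constants $c,C\in(0,\infty)$ may change from line to line, and $\asymp$ means that the ratio of the two sides lies between two such constants.

For $g\in L^1(\pi)$, write $g^-=\max\{-g,0\}$, $\bar g=g-\pi(g)$ and
\[
Z_n=\sum_{k=0}^{n-1}\bar g(X_k),\qquad
Q_n(x,t)=\sup_{a\in\R}\P_x(|Z_n-a|\le t).
\]
The CLT \emph{holds} for $g$ if there is $\sigma_g^2\in[0,\infty)$ such that $Z_n/\sqrt n$ converges in law to $N(0,\sigma_g^2)$ from every starting state. It \emph{fails completely} if $Q_n(x,K\sqrt n)\to0$ for all $x\in\cX$ and $K>0$.

Let $\cE(u)=\pi(u(I-P)u)=\frac12\E_\pi[(u(X_1)-u(X_0))^2]$ be the Dirichlet form. The chain satisfies the \emph{sector condition}~\cite{Var95} if
\begin{equation}\label{eq:sector}
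|\pi(\psi(I-P)u)|^2\le C\,\cE(u)\,\cE(\psi)\qquad\text{for all bounded $u,\psi$.}
\end{equation}
Every reversible chain satisfies~\eqref{eq:sector} with $C=1$.

Fix a level $\ell\ge1$ and continuous non-decreasing functions
\[
\varphi:(0,1]\to(0,\infty),\qquad \Psi:[\ell,\infty)\to[1,\infty),\qquad h:[\ell,\infty)\to(0,\infty),
\]
with $\varphi(0+)=0$. For a function $V:\cX\to[1,\infty)$ put
\[
D=\{V\le\ell\},\qquad \tau=\inf\{n\in\N:X_n\in D\},\qquad M=\sup_{k<\tau}V(X_k).
\]
Let $f=h\circ V$ on $D^c$ and $f=0$ on $D$. We use the following weakened form of the conditions in~\cite{BMR25}.

\begin{assumption*}[$\mathbf L$]\leavevmode\\
\textup{\textbf{(i)}} $P(1/V)-1/V\le\varphi(1/V)$ on $D^c$.\\
\textup{\textbf{(ii)}} There are $c>0$ and $A\subset D^c$ with $\pi(A)>0$, such that $\P_x(M>r)\ge c/\Psi(r)$ for all $x\in A$ and $r\ge\ell$.
\end{assumption*}

The fastest deterministic descent allowed by $\mathbf L$(i), and its total reward, are
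\[
\Lambda(r)=\ell\vee\frac1{1/r+\varphi(1/r)},\qquad
H(r)=\sum_{k\ge0}h(\Lambda^k(r))\ind\{\Lambda^k(r)>\ell\},\qquad r\ge\ell,
\]
where $\Lambda^k$ is the $k$-th iterate. Set $H=0$ on $[1,\ell]$. The function $H$ is finite, non-decreasing and unbounded. With $H^{-1}(t)=\inf\{r:H(r)>t\}$, define
\[
\cI=\int_0^\infty\frac{t\,\ud t}{\Psi(H^{-1}(t))},\qquad
U(t)=\int_0^t\frac{s\,\ud s}{\Psi(2H^{-1}(s))}.
\]

\subsection{Failure of the CLT, size of the fluctuations and optimality}

\begin{thm}\label{thm:main}
Let $\mathbf L$\textup{(i)} hold and let $g\in L^1(\pi)$ satisfy
\begin{equation}\label{eq:tail}
g-\pi(g)\ge h\circ V\qquad\text{on }\{V>\ell\}.
\end{equation}
Assume one of the following:
\begin{itemize}
\item[\textup{(P)}] $D$ is petite and $g^-\in L^2(\pi)$;
\item[\textup{(S)}] the sector condition~\eqref{eq:sector} holds and $g\in L^2(\pi)$.
\end{itemize}
Then the CLT for $g$ \textbf{fails completely} in each of the following cases:
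\begin{itemize}
\item[\textup{(a)}] $\pi(f\cdot H\circ V)=\infty$;
\item[\textup{(b)}] $\mathbf L$\textup{(ii)} holds and $\cI=\infty$.
\end{itemize}
\end{thm}

Case~(b) requires no information about the tails of $\pi$. Case~(a) dispenses with $\Psi$ and is convenient when those tails are known, as for Metropolis--Hastings chains.

\begin{thm}[Size of the fluctuations]\label{thm:fluct}
Let Assumption~$\mathbf L$ hold with $U(\infty)=\infty$, and let $g\in L^1(\pi)$ satisfy~\eqref{eq:tail} and~\textup{(P)}. If $t_n\to\infty$ and $nU(t_n)/t_n^2\to\infty$, then $Q_n(x,t_n)\to0$ for every $x\in\cX$.
\end{thm}

\begin{thm}[Optimality]\label{thm:optimal}\leavevmode\\
\textup{(a)} Let $\ell,\varphi,\Psi,h$ be as above, with $\int_0^\infty\ud t/\Psi(H^{-1}(t))<\infty$. This is automatic if $\cI<\infty$. There is a Feller chain on $[\ell,\infty)$, with all compact sets small, that satisfies Assumption~$\mathbf L$ with $V(x)=x$. For this chain there is a locally bounded $g\in L^1(\pi)$ satisfying~\eqref{eq:tail}, \textup{(P)} and
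\begin{equation}\label{eq:upper}
1-Q_n(x,t)\le\frac{Cn}{t^2}\int_0^t\frac{s\,\ud s}{\Psi(H^{-1}(s))}\qquad\text{for all $x\ge\ell$, $n\ge1$, $t>0$.}
\end{equation}
If $\cI<\infty$, then $g\in L^2(\pi)$ and the CLT \textbf{holds} with $\sigma_g^2>0$.

\noindent\textup{(b)} There are two examples in which Assumption~$\mathbf L$ and~\eqref{eq:tail} hold, $\cI=\infty$, and the CLT holds with $\sigma_g^2=1$. In one of them $g$ is bounded, and in the other $D$ is petite.
\end{thm}

Thus, for given $\ell,\varphi,\Psi,h$, \emph{the CLT fails for all chains and observables satisfying $\mathbf L$, \eqref{eq:tail} and~\textup{(P)} if and only if $\cI=\infty$}. If $\Psi(2r)\le C\Psi(r)$, then~\eqref{eq:upper} gives $Q_n(x,t_n)\to1$ whenever $nU(t_n)/t_n^2\to0$. In that case the scale in Theorem~\ref{thm:fluct} is also optimal.

For an individual chain, a matching upper drift condition turns case~(a) of Theorem~\ref{thm:main} into a characterisation.

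\begin{cor}\label{cor:iff}
Let $\mathbf L$\textup{(i)} hold, let $D$ be petite, and suppose that $P(H\circ V)\le H\circ V-cf+C\ind_D$. If $g\in L^1(\pi)$ satisfies~\eqref{eq:tail} and $|g|\le C(1+f)$, then the CLT holds for $g$ if and only if $\pi(f\cdot H\circ V)<\infty$.
\end{cor}

\subsection{How to evaluate the test}
The integral of $s^{-2}$ over $[\Lambda(r),r]$ is at most $\varphi(1/r)$, with equality if $\Lambda(r)>\ell$. Summing along the descent and using monotonicity, we get
\begin{equation}\label{eq:Hint}
H(r)\ge\int_\ell^r\frac{h(s)\,\ud s}{s^2\varphi(1/s)}.
\end{equation}
If $\varphi(z+\varphi(z))\le C\varphi(z)$ for small $z$, the same comparison shows that $H(r)$ is of the order of $h(r)$ plus this integral. Also, $2\cI=\int_\ell^\infty H^2\,\ud(-1/\Psi)$ when $\Psi$ is unbounded.

\begin{rem}[Comparison with the earlier test]
Under the hypotheses of~\cite[Thm~2.2]{BMR25}, Assumption~$\mathbf L$, \eqref{eq:tail} and~(P) hold for all large $\ell$, with $A=\{V\ge\ell+2\}$. The test given there is that, for some $q\in(0,1)$,
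\begin{equation}\label{eq:old}
\int^\infty\frac{t\,\ud t}{\Psi(c_qG_h^{-1}(t))}=\infty,\qquad\text{where }G_h(r)=\frac{q(1-q)h(r)}{r\varphi(1/r)},\quad c_q=(1-q)^{-2}.
\end{equation}
By~\eqref{eq:Hint}, $H(c_qr)\ge(1-1/c_q)h(r)/(r\varphi(1/r))>G_h(r)$. Hence $H^{-1}\le c_qG_h^{-1}$, and~\eqref{eq:old} implies $\cI=\infty$.

The converse is false. Take $\varphi(z)=z^2$, $\Psi(r)=e^{\sqrt r}$ and $h(r)=r^{-\beta}e^{\sqrt r/2}$, with $\ell$ large. Then $H(r)\asymp\sqrt r\,h(r)$ for $r>\ell$, so $\cI=\infty$ exactly when $\beta\le3/4$. The integral in~\eqref{eq:old} is finite for all $\beta$ and $q$.
\end{rem}

\begin{rem}[Polynomial drift functions]
Let $\varphi(z)=Cz^{1+a}$, $\Psi(r)=r^\kappa$ and $h(r)=cr^s$, with $a,\kappa>0$ and $s\ge0$. Then $H(r)\asymp r^{s+a}$ for $r>\ell$, and $\cI=\infty$ exactly when $\alpha=\kappa/(s+a)\le2$. Theorem~\ref{thm:fluct} gives $Q_n(x,t_n)\to0$ for $t_n=o(n^{1/\alpha})$ if $\alpha<2$, and for $t_n=o(\sqrt{n\log n})$ if $\alpha=2$. With $a=1$, this applies to the Euler schemes with logarithmic noise in~\cite[Sec.~3.3]{BMR25}.
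\end{rem}

\subsection{Related literature and discussion}\leavevmode

\noindent\textbf{Characterisations of the CLT.}
For square-integrable observables, Chen~\cite[Ch.~II]{Che99} characterised the CLT by the second moment of a regeneration tour and by tightness of $Z_n/\sqrt n$; see also~\cite{BLL08}. Brown, Rosenthal and Zhou~\cite{BRZ26} recently showed that, for integrable observables, the CLT is equivalent both to tightness and to the existence of a solution of the Poisson equation with square-integrable martingale increments. They deduced that, for reversible chains and square-integrable observables, the condition of Kipnis and Varadhan~\cite{KV86} is necessary. Proposition~\ref{prop:dichotomy} below is a quantitative form of the tightness dichotomy, and Lemma~\ref{lem:KV} uses a variant of their approximate Poisson solutions. We use both as tools. These characterisations do not themselves decide the CLT from drift conditions.

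\smallskip
\noindent\textbf{Criteria in terms of the kernel.}
Sufficient drift conditions are given in~\cite{DGM08}, and necessary conditions based on holding probabilities in~\cite{DL18,BRZ26}. Lower bounds on excursions by semimartingale methods appear in~\cite{AIM96,BM26}. Our convex test function is a lower-bound counterpart of the concave transforms in~\cite{DFMS04}. Under~(P), we follow~\cite{BMR25} in transferring excursion bounds to regeneration tours.

\smallskip
\noindent\textbf{Scope of the results.}
The optimality in Theorem~\ref{thm:optimal} concerns the class of all chains with given drift functions. A particular chain may violate the CLT although $\cI<\infty$, since Assumption~$\mathbf L$ only provides lower bounds. We prove Theorem~\ref{thm:fluct} under~(P) only, do not claim that its scale is optimal for rapidly growing $\Psi$, and do not identify limit laws.

\section{The unadjusted Langevin algorithm: the CLT for all observables}
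\label{sec:ULA}
In this section and Section~\ref{sec:ULAproofs}, $\pi$ denotes the target and $\pi_\gamma$ the invariant law of the chain. We identify measures with their densities. As in~\cite[Thm~3.1]{BMR25}, $\pi$ is a positive $C^2$ probability density on $\R^d$ such that, for some $v>0$,
\begin{equation}\label{eq:target}
\pi(x)=l(|x|)|x|^{-v-d}\ \text{ for large }|x|,\qquad l\asymp1,\qquad r(\log l)'(r)\to0\ \text{ as }r\to\infty.
\end{equation}
Put $b=\nabla\log\pi$. The unadjusted Langevin algorithm (ULA) with step size $\gamma>0$ has kernel $P(x,\cdot)=N(x+\gamma b(x),2\gamma I_d)$. It is aperiodic and positive Harris recurrent~\cite[Sec.~6.1]{BMR25}. In general it is not reversible and $\pi_\gamma$ is not explicit.

\begin{thm}\label{thm:ULA}
Assume~\eqref{eq:target} and fix any $\gamma>0$.
\begin{itemize}
\item[\textup{(I)}] We have $\pi_\gamma\asymp\pi$ on $\R^d$, and the ULA chain satisfies the sector condition.
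\item[\textup{(II)}] Let $g\in L^1(\pi)$ and $\bar g=g-\pi_\gamma(g)$. The CLT holds for $g$ if and only if $g\in L^2(\pi)$ and there is $C<\infty$ such that
\begin{equation}\label{eq:ULAcond}
\pi(\bar g\psi)^2\le C\,\pi(|\nabla\psi|^2)\qquad\text{for all }\psi\in C_c^\infty(\{|x|>1\}).
\end{equation}
If the CLT holds, then $\sigma_g^2>0$ unless $g$ is almost everywhere constant. If it does not hold, it fails completely.
\end{itemize}
\end{thm}

The step size enters~\eqref{eq:ULAcond} only through the constant $\pi_\gamma(g)$.

\begin{cor}\label{cor:ULA}
In the setting of Theorem~\ref{thm:ULA}\textup{(II)}, the following hold.
\begin{itemize}
\item[\textup{(a)}] If $\int(1+|x|^2)\bar g(x)^2\pi(x)\,\ud x<\infty$, the CLT holds.
\item[\textup{(b)}] Let $h$ be positive and non-decreasing, with $\int^\infty h(r)^2r^{1-v}\,\ud r=\infty$. If one of the functions $\bar g$, $-\bar g$ is at least $h(|x|)$ for all large $x$ in some non-empty open cone, the CLT fails completely.
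\end{itemize}
\end{cor}

\begin{rem}
Let $g$ be locally bounded and equal to $|x|^s\omega(x/|x|)$ outside a ball, where $0<s<v$ and $\omega\not\equiv0$ is continuous. By Corollary~\ref{cor:ULA}, the CLT holds if and only if $2s<v-2$. If $g$ is the indicator of a half-space, or is bounded with $\liminf_{|x|\to\infty}\bar g(x)>0$, the CLT holds if and only if $v>2$. The cases $2s=v-2$ and $v=2$ were left open in~\cite[Rem.~3.2]{BMR25}, and the failure criterion there does not cover coordinates or half-spaces. For related results, see~\cite{CCG12} on the CLT for diffusions and~\cite{DKW12} on invariant tails of chains on the half-line with asymptotically zero drift.
\end{rem}

\section{Proofs of the general results}
\label{sec:proofs}
Propositions~\ref{prop:descent} and~\ref{prop:dichotomy} and Lemmas~\ref{lem:minor} and~\ref{lem:KV} are proved in Section~\ref{sec:technical}. Note that~\eqref{eq:tail} forces $\pi(D)>0$, since $\pi(\bar g)=0$. Hence $\tau<\infty$ almost surely from every state.

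\subsection{The reward of an excursion}
Put $R=\sum_{k<\tau}f(X_k)$ and, for $F\ge0$, $\cG F(x)=\E_x\sum_{k<\tau}F(X_k)$.

\begin{prop}\label{prop:descent}
Let $\mathbf L$\textup{(i)} hold and $\pi(D)>0$. Then $\cG f\ge\frac13H\circ V$. Moreover, $\P_x(9R>H(r))\ge1/4$ whenever $r>\ell$ and $V(x)\ge2r$.
\end{prop}

\begin{lem}\label{lem:energy}
Let $\mathbf L$\textup{(i)} hold and $\pi(D)>0$. In both cases~\textup{(a)} and~\textup{(b)} of Theorem~\ref{thm:main},
\begin{equation}\label{eq:energy}
\pi(f\,\cG f)=\infty.
\end{equation}
If $\mathbf L$\textup{(ii)} holds, then $\E_x[R^2\wedge t^2]\ge cU(t)$ for all $x\in A$ and $t>0$.
\end{lem}

\begin{proof}
Case~(a) is immediate from Proposition~\ref{prop:descent}. In case~(b), suppose that $\E_xR^2<\infty$ for some $x\in A$. The martingale $\E_x[R\mid X_0,\dots,X_k]$ is at least $H(V(X_k))/3$ on $\{k<\tau\}$. Doob's inequality gives
\[
36\,\E_xR^2\ge\E_xH(M)^2\ge2\int_0^\infty t\,\P_x(M>H^{-1}(t))\,\ud t\ge2c\,\cI=\infty,
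\]
a contradiction. Put $F=f\,\cG f$. Expanding the square gives $\E_xR^2\le2\cG F(x)$, so $\cG F=\infty$ on $A$.

Kac's formula~\cite[Thm~10.0.1]{MT93} states that $\pi(F')=\int_DP\cG F'\,\ud\pi$ for every $F'\ge0$ vanishing on $D$. With $F'=\ind_A$, it shows that an excursion started from $\pi(\cdot\mid D)$ visits $A$ with positive probability. With $F'=F$, the strong Markov property then gives~\eqref{eq:energy}.

For the last assertion, apply Proposition~\ref{prop:descent} at the first time $k<\tau$ with $V(X_k)>2H^{-1}(s)$, taking $r=V(X_k)/2$. This gives $\P_x(9R>s)\ge c/(4\Psi(2H^{-1}(s)))$ for $x\in A$. Multiply by $s$ and integrate over $[0,t]$.
\end{proof}

\subsection{Regeneration and the CLT}
Since $g$ need not be square-integrable, we choose a minorisation along which the reward is bounded.

\begin{lem}\label{lem:minor}
Let $g\in L^1(\pi)$ and let $D$ be any set with $\pi(D)>0$. There are $m\ge1$, $K<\infty$, $\eps>0$ and $D_1\subset D$ with $\pi(D_1)>0$ such that, for $\nu=\pi(\cdot\mid D_1)$,
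\begin{equation}\label{eq:minor}
\P_x\Big(X_m\in\ud y,\ \sum_{k<m}|\bar g(X_k)|\le K\Big)\ge\eps\nu(\ud y),\qquad x\in D_1.
\end{equation}
\end{lem}

Given any minorisation~\eqref{eq:minor}, we apply Nummelin's splitting~\cite{Num84}, in the retrospective form of~\cite{MTY95}. Let $q(x,y)\in[0,1]$ be the density of the right side of~\eqref{eq:minor} with respect to the left side. At time $(j+1)m$, for $j\in\N$, toss a coin with success probability
\[
\ind_{D_1}(X_{jm})\,\ind\Big\{\sum_{k=jm}^{(j+1)m-1}|\bar g(X_k)|\le K\Big\}\,q(X_{jm},X_{(j+1)m}).
\]
Let $\cF_n$ be generated by the chain and the coins up to time $n$. Then $X$ is Markov in this filtration, and
\begin{equation}\label{eq:coin}
\P\big(\text{success at }(j+1)m,\ X_{(j+1)m}\in\ud y\mid\cF_{jm}\big)=\eps\ind_{D_1}(X_{jm})\nu(\ud y).
\end{equation}
The $m$-skeleton is positive Harris recurrent, so successes have a positive asymptotic frequency. Denote their times by $T=T_0<T_1<\cdots$, and for $i\ge1$ put
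\[
\Delta_i=T_i-T_{i-1},\qquad Y_i=\sum_{T_{i-1}\le k<T_i}\bar g(X_k).
\]
By~\eqref{eq:coin}, the process from time $T_i$ onwards has law $\P_\nu$ and is independent of $T_i$ and of the history up to time $T_i-m$. Hence $(Y_i,\Delta_i)$ is a stationary one-dependent sequence, and the $\Delta_i$ are i.i.d.\ with finite mean. We realise a generic term as $(Y,T)$ under $\P_\nu$, with $Y=\sum_{k<T}\bar g(X_k)$. Both $X_0$ and $X_T$ then have law $\nu$, so the occupation measure of a tour is invariant:
\begin{equation}\label{eq:occupation}
\E_\nu\sum_{k<T}F(X_k)=\E_\nu[T]\,\pi(F),\qquad F\ge0.
\end{equation}
In particular, $Y$ is integrable and centred.

\begin{prop}\label{prop:dichotomy}
Let $g\in L^1(\pi)$.
\begin{itemize}
\item[\textup{(a)}] If $\E_\nu Y^2<\infty$, the CLT holds with $\sigma_g^2=(\E Y_1^2+2\E Y_1Y_2)/\E\Delta_1$.
\item[\textup{(b)}] If $\E_\nu Y^2=\infty$, there is a function $\mu(t)$, tending to $0$ as $t\to\infty$, such that
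\[
\Theta(t)=\E_\nu[(Y-\mu(t)T)^2\wedge t^2]
\]
tends to infinity, and $Q_n(x,t_n)\to0$ for all $x$ whenever $t_n\to\infty$ and $n\Theta(t_n)/t_n^2\to\infty$.
\end{itemize}
In particular, the CLT either holds or fails completely.
\end{prop}

For bounded, possibly complex $u$, put $\Gamma(u)=\pi(|u|^2-|Pu|^2)=\E_\pi|u(X_1)-Pu(X_0)|^2$.

\begin{lem}\label{lem:KV}\leavevmode\\
\textup{(a)} If the CLT holds for $g\in L^1(\pi)$, there are bounded real functions $u_n$ such that $(I-P)u_n\to\bar g$ pointwise, $|(I-P)u_n|\le C(1+|\bar g|)$ and $\limsup_n\Gamma(u_n)\le C\sigma_g^2$.

\noindent\textup{(b)} Under~\textup{(S)}, the CLT holds for $g$ if and only if
\begin{equation}\label{eq:KV}
\pi(\bar g\psi)^2\le C\,\cE(\psi)\qquad\text{for all bounded }\psi.
\end{equation}
\end{lem}

\subsection{Failure of the CLT}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:energy}, we have $\pi(f\,\cG f)=\infty$.

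\smallskip\noindent\underline{Under (S).}
Suppose that the CLT does not fail completely. By Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:KV}, \eqref{eq:KV} holds. The functions $\psi_j=\sum_{k<j}(\ind_{D^c}P)^k(f\wedge j)$ are bounded and non-negative, vanish on $D$ and increase to $\cG f$. They satisfy $(I-P)\psi_j\le f$ on $D^c$, so $\cE(\psi_j)\le\pi(f\psi_j)<\infty$. By~\eqref{eq:tail},
\[
\pi(f\psi_j)^2\le\pi(\bar g\psi_j)^2\le C\cE(\psi_j)\le C\pi(f\psi_j).
\]
Letting $j\to\infty$ gives $\pi(f\,\cG f)\le C$, a contradiction.

\smallskip\noindent\underline{Under (P).}
Work under $\P_\nu$ and put
\[
Y_+=\sum_{k<T}f(X_k),\qquad Y_-=\sum_{k<T}(1+\bar g^-(X_k))\ind_D(X_k).
\]
By~\eqref{eq:tail},
\begin{equation}\label{eq:split}
Y-\mu T\ge Y_+/2-Y_-\qquad\text{whenever }|\mu|\le1\wedge(h(\ell)/2).
\end{equation}

\noindent\textbf{Claim.} $\E_\nu Y_-^2<\infty$.

\smallskip
Since $X_T\in D$, the chain visits $D$ between any time $k<T$ and time $T$. The Markov property and~\eqref{eq:occupation} therefore give
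\[
\E_\nu Y_+^2\ge\E_\nu\sum_{k<T}f(X_k)\,\cG f(X_k)=\E_\nu[T]\,\pi(f\,\cG f)=\infty.
\]
The Claim and~\eqref{eq:split} with $\mu=0$ imply $\E_\nu Y^2=\infty$, and Proposition~\ref{prop:dichotomy}(b) applies.

\smallskip\noindent\underline{Proof of the Claim.}
By aperiodicity, the petite set $D$ is small~\cite[Thm~5.5.7]{MT93}. The chain started from its normalised minorising measure converges to $\pi$ in total variation. Hence $\inf_{x\in D}P^j(x,D_1)\ge c$ for all large $j$. Choose such a $j$ with $k+j\in m\N$ and use~\eqref{eq:coin}. This gives an integer $L$ and $p\in(0,1)$, independent of $k$, with
\[
\P_\nu(T\le k+L\mid\cF_k)\ge p\qquad\text{on }\{X_k\in D\}.
\]
Let $\kappa_1<\kappa_2<\cdots$ be the times of the visits to $D$. Since $\kappa_{i+L}\ge\kappa_i+L$, iteration yields
\[
\P_\nu(\kappa_{i+j}<T\mid\cF_{\kappa_i})\le(1-p)^{\lfloor j/L\rfloor}.
\]
Put $\eta_i=(1+\bar g^-(X_{\kappa_i}))\ind\{\kappa_i<T\}$, so that $Y_-=\sum_i\eta_i$. By~\eqref{eq:occupation} and~(P), $S=\E_\nu\sum_i\eta_i^2<\infty$. The Cauchy--Schwarz inequality gives
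\[
\E_\nu\sum_i\eta_i\eta_{i+j}\le\Big(\E_\nu\sum_i\eta_i^2\ind\{\kappa_{i+j}<T\}\Big)^{1/2}S^{1/2}\le(1-p)^{\lfloor j/L\rfloor/2}S.
\]
Summing over $j\ge0$ proves the Claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
We have $\cI\ge U(\infty)=\infty$, so $\E_\nu Y^2=\infty$ by the preceding proof. By~\eqref{eq:occupation}, a tour visits $A$ with positive probability. Applying Lemma~\ref{lem:energy} at the first such visit gives $\E_\nu[Y_+^2\wedge t^2]\ge cU(t)$. For large $t$, \eqref{eq:split} gives
\[
\E_\nu[Y_+^2\wedge t^2]\le8\Theta(t)+8\E_\nu Y_-^2.
\]
Hence $\Theta(t)\ge cU(t)$ for large $t$, and the result follows from Proposition~\ref{prop:dichotomy}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
The function $g^-$ is bounded, so necessity follows from Theorem~\ref{thm:main}. Conversely, let $\pi(f\cdot H\circ V)<\infty$. Since $f\ge h(\ell)$ on $D^c$, a multiple $W$ of $H\circ V$ satisfies $PW\le W-(1+f)+C\ind_D$ and $\pi(W)<\infty$. By~\cite[Thm~14.0.1]{MT93}, these two properties imply $\sum_{k\ge0}|P^k\bar g|\le C(1+W)$. The stationary covariances are therefore summable, and $\Var_\pi Z_n=O(n)$. This excludes complete failure, so the CLT holds by Proposition~\ref{prop:dichotomy}.
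\end{proof}

\subsection{An extremal chain}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\underline{Part (a).}
Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ in $[\ell,\infty)$, with $\P(\xi>r)=\delta/\Psi(r)$ for $r\ge\ell$. Then $\P(H(\xi)>t)=\delta/\Psi(H^{-1}(t))$. Choose $\delta\in(0,1/2]$ so that $\E H(\xi)\le h(\ell)/2$, and set
\[
X_{n+1}=\Lambda(X_n)\vee\xi_{n+1}.
\]
This chain is Feller. It satisfies $\mathbf L$(i) because $X_1\ge\Lambda(X_0)$, and $\mathbf L$(ii) because $X_1\ge\xi_1$. Since $\P(\xi=\ell)\ge1/2$, we have $P^k(x,\{\ell\})\ge2^{-k}$ once $\Lambda^k(x)=\ell$, so compact sets are small. Moreover,
\[
PH\le H\circ\Lambda+\E H(\xi)\le H-f+h(\ell)/2.
\]
By Foster's criterion, $\ell$ is reached in finite mean time from every state and has finite mean return time. As $P(\ell,\{\ell\})>0$, the chain is aperiodic and positive Harris recurrent.

The map $\Lambda$ is non-decreasing, so
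\begin{equation}\label{eq:max}
X_k=\Lambda^k(X_0)\vee\max_{1\le j\le k}\Lambda^{k-j}(\xi_j).
\end{equation}
For $p\in\{1,2\}$, this gives $\E_\ell f(X_k)^p\le\E\sum_{i\ge0}f(\Lambda^i(\xi))^p\le\E H(\xi)^p$, and hence $\pi(f^p)\le\E H(\xi)^p$. Define $g=f-c_0\ind_{\{\ell\}}$, where $c_0=\pi(f)/\pi(\{\ell\})>0$. Then $\pi(g)=0$, and~\eqref{eq:tail} and~(P) hold.

The function $g+c_0$ is non-decreasing, with $0\le g+c_0\le Cf$. By~\eqref{eq:max}, replacing $\xi_j$ by $\ell$ can only lower $X_k$, and does so only if $X_k=\Lambda^{k-j}(\xi_j)$. It therefore changes $Z_n$ by at most $CH(\xi_j)$, whatever the other innovations are.

Let $\tilde Z_n$ be obtained from $Z_n$ by replacing every $\xi_j$ with $H(\xi_j)>t$ by $\ell$. The Efron--Stein inequality~\cite[Thm~3.1]{BLM13} bounds the variance by the sum of the mean squared changes, so
\[
\Var_x\tilde Z_n\le Cn\,\E[H(\xi)^2;H(\xi)\le t].
\]
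Also $\P_x(Z_n\ne\tilde Z_n)\le n\P(H(\xi)>t)$. By Chebyshev's inequality,
\[
1-Q_n(x,t)\le Cnt^{-2}\,\E[H(\xi)^2\wedge t^2],
\]
which is~\eqref{eq:upper}.

If $\cI<\infty$, then $\E H(\xi)^2<\infty$ and $g\in L^2(\pi)$. Moreover,~\eqref{eq:upper} excludes complete failure. Apply Proposition~\ref{prop:dichotomy} with $m=1$ and $D_1=\{\ell\}$. The last state of every tour is $\ell$, so the $Y_i$ are independent. Since $Y=-c_0$ with positive probability, the CLT holds with $\sigma_g^2>0$.

\smallskip\noindent\underline{Part (b).}
Take the chain from part~(a) with $\ell=1$, $\varphi(z)=z^2$, $\Psi(r)=r^2$ and $h\equiv1$. Here $H(r)\asymp r$ for $r>1$, so part~(a) applies and $\cI=\infty$. Let $K\in\N\cup\{\infty\}$ exceed the mean return time to $\ell$. Adjoin independent fair signs $\epsilon_n\in\{-1,1\}$ and a counter $W_n\in\N$, with
\[
W_{n+1}=W_n+1\ \text{ if }X_n>\ell,\qquad W_{n+1}=(W_n-K)^+\ \text{ if }X_n=\ell.
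\]
Observed at the visits of $X$ to $\ell$, the counter has a constant negative drift above $K$. From any value at most $K$, its next value has the same law, with finite mean, and equals $0$ with probability at least $1/2$. By Foster's criterion and Wald's identity, $(\ell,0)$ is reached almost surely from every state and has finite mean return time. It also has a loop. Thus $(X_n,W_n,\epsilon_n)$ is aperiodic and positive Harris recurrent, and it inherits Assumption~$\mathbf L$ from $X$.

The observable $g=2(W_{n+1}-W_n)+\epsilon_n$ is a function of the state at time $n$. It is at most $3$ everywhere and at least $1$ on $\{V>\ell\}$. Its partial sums are $2(W_n-W_0)+\sum_{k<n}\epsilon_k$, and $(W_n)$ is tight. The ergodic theorem shows that $g$ is integrable with mean zero, and the CLT holds with variance $1$. If $K<\infty$, then $g$ is bounded. If $K=\infty$, then $D$ is an atom and hence petite.
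\end{proof}

\section{Technical estimates for excursions and regeneration}
\label{sec:technical}
\subsection{A convex test function}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Fix $r>\ell$. Put $z_0=1/r$ and $z_{k+1}=z_k+\varphi(z_k)$, stopping at the first index $N$ with $z_N\ge1/\ell$. With $h_k=h(1/z_k)$ for $k<N$, we have $H(r)=\sum_{k<N}h_k$. If $V(x)\ge r$, then $R\ge h_0$ under $\P_x$. Both assertions are thus clear when $N=1$, and we assume $N\ge2$.

Let $F:[0,\infty)\to[0,\infty)$ be the continuous function that vanishes on $[z_{N-1},\infty)$, is affine on $[0,z_1]$ and on each $[z_k,z_{k+1}]$, and satisfies
\[
F(z_k)=\sum_{k<j<N}h_j,\qquad0\le k<N.
\]
For $k\le N-2$, its slope on $[z_k,z_{k+1}]$ is $-h_{k+1}/\varphi(z_k)$, which is non-decreasing in $k$. So $F$ is convex and non-increasing. We claim that
\begin{equation}\label{eq:F}
F(z)-F(z+\varphi(z))\le2h(1/z),\qquad0<z<1/\ell.
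\end{equation}
If $z\le z_0$, the left side is at most $\varphi(z)h_1/\varphi(z_0)\le h(1/z)$. If $z_k<z\le z_{k+1}$ with $k\le N-2$, then $z+\varphi(z)\le z_{k+2}$, and the left side is at most $F(z_k)-F(z_{k+2})\le2h_{k+1}\le2h(1/z)$. If $z>z_{N-1}$, it is zero.

The function $W=F(1/V)$ is bounded by $F(0)$ and vanishes on $D$. By Jensen's inequality, $\mathbf L$(i) and~\eqref{eq:F},
\[
PW\ge F(P(1/V))\ge F\big(1/V+\varphi(1/V)\big)\ge W-2f\qquad\text{on }D^c.
\]
Optional stopping gives, for every stopping time $\zeta$,
\begin{equation}\label{eq:stop}
W(x)\le F(0)\,\P_x(\zeta<\tau)+2\,\E_x\sum_{k<\zeta\wedge\tau}f(X_k).
\end{equation}
With $r=V(x)$ and $\zeta=\infty$, we get $2\E_xR\ge H(r)-h_0$. Since $R\ge h_0$, it follows that $3\E_xR\ge H(r)$.

Now let $V(x)\ge2r$. As $F$ is affine and non-negative on $[0,z_0]$, we have $W(x)\ge F(z_0/2)\ge F(0)/2$. Taking $\zeta=\inf\{n:\sum_{k\le n}f(X_k)>F(0)/8\}$ in~\eqref{eq:stop} gives $\P_x(8R>F(0))\ge1/4$. On this event, $9R>F(0)+h_0\ge H(r)$.
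\end{proof}

\subsection{From tours to concentration functions}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
By~\cite[Thm~5.2.1]{MT93}, there are $m_0\ge1$, $\eps_0>0$ and $D_0\subset D$ with $\pi(D_0)>0$, such that $P^{m_0}(x,\cdot)\ge\eps_0\nu_0$ for $x\in D_0$, where $\nu_0=\pi(\cdot\mid D_0)$. Put
\[
P_J(x,\ud y)=\P_x\Big(X_{m_0}\in\ud y,\ \sum_{k<m_0}|\bar g(X_k)|\le J\Big).
\]
Let $k_J(x,y)\in[0,1]$ be a jointly measurable density of $P_J(x,\cdot)\wedge\eps_0\nu_0$ with respect to $\eps_0\nu_0$. As $J\to\infty$, $P_J(x,\cdot)\to P^{m_0}(x,\cdot)$ in total variation, so $\iint k_J\,\ud\nu_0\,\ud\nu_0\to1$. For large $J$, the set
\[
D_1=\Big\{x\in D_0:\ \int k_J(x,z)\nu_0(\ud z)\ge\tfrac34,\ \int k_J(z,x)\nu_0(\ud z)\ge\tfrac34\Big\}
\]
therefore has positive measure. For $x,y\in D_1$ we have $\int k_J(x,z)k_J(z,y)\nu_0(\ud z)\ge1/2$. Thus $P_J^2(x,\ud y)\ge\frac12\eps_0^2\ind_{D_1}(y)\nu_0(\ud y)$, which gives~\eqref{eq:minor} with $m=2m_0$ and $K=2J$.
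\end{proof}

We use Esseen's inequality~\cite{Ess68}: there is an absolute constant $C$ such that, for i.i.d.\ $\xi_1,\xi_2,\dots$ and $s>0$,
\begin{equation}\label{eq:Esseen}
\sup_{a\in\R}\P(|\xi_1+\dots+\xi_k-a|\le3s)\le Cs\,\big(k\,\E[(\xi_1-\xi_2)^2\wedge s^2]\big)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Fix the starting state. Let $N_n=\#\{i\ge1:T_i\le n\}$ and $k_n=\lfloor n/\E\Delta_1\rfloor$, so that $N_n-k_n=o(n)$ almost surely. The sum of $1+|\bar g(X_k)|$ over $k<T_0$ is finite. Decomposing according to $n-T_{N_n}$, the probability that the same sum over $T_{N_n}\le k<n$ exceeds $u$ is at most
\[
\sum_{j\ge0}\P_\nu\Big(T>j,\ \sum_{k<T}(1+|\bar g(X_k)|)>u\Big).
\]
This tends to $0$ as $u\to\infty$, since $\E_\nu T<\infty$. Hence, uniformly in $|\mu|\le1$,
\begin{equation}\label{eq:decomp}
Z_n-n\mu=\sum_{i\le N_n}(Y_i-\mu\Delta_i)+O_{\P}(1).
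\end{equation}

\smallskip\noindent\underline{Part (a).}
Kolmogorov's inequality, applied separately to odd and even indices, gives $\sum_{i\le N_n}Y_i-\sum_{i\le k_n}Y_i=o_{\P}(\sqrt n)$. Now use~\eqref{eq:decomp} and the CLT for stationary one-dependent sequences with finite variance.

\smallskip\noindent\underline{Part (b).}
Let $\beta_i$ be the sum of the last $m$ terms of $Y_i$, so that $|\beta_i|\le K$, and put $Y_i^0=Y_i-\beta_i+\E\beta_1$. The pairs $(Y_i^0,\Delta_i)$ are i.i.d., and $\E Y_1^0=0$. Kolmogorov's inequality, used as in part~(a), shows that replacing $Y_i$ by $Y_i^0$ in~\eqref{eq:decomp} causes an error $O_{\P}(\sqrt n)$.

Let $\chi_t(y)=(-t)\vee(y\wedge t)$. The function $(t,\mu)\mapsto\E\chi_t(Y_1^0-\mu\Delta_1)$ is continuous and tends to $-\mu\E\Delta_1$ as $t\to\infty$. It is strictly decreasing in $\mu\in[-1,1]$ once $\P(|Y_1^0|+\Delta_1<t)>0$. For large $t$ it therefore has a unique zero $\mu(t)\in(-1,1)$, which is continuous in $t$ and tends to $0$.

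By Fatou's lemma, $\Theta(t)\to\infty$. Define $\Theta_0$ as $\Theta$, with $(Y_1^0,\Delta_1)$ in place of $(Y,T)$. Then $|\sqrt\Theta-\sqrt{\Theta_0}|\le2K$, so $\Theta_0/\Theta\to1$. The function $\Theta_0(t)/t^2$ is continuous and tends to $0$. Hence, for fixed $L>0$ and all large $n$, there is $s_n\ge t_n$ with
\[
n\Theta_0(s_n)=Ls_n^2.
\]
In particular, $s_n/\sqrt n\to\infty$.

Put $\xi_i=Y_i^0-\mu(s_n)\Delta_i$. Then $\P(|\xi_i|>s_n)\le L/n$, and $\chi_{s_n}(\xi_i)$ is centred with variance $Ls_n^2/n$. By truncation and Kolmogorov's inequality, for every $\delta>0$,
\[
\P\Big(\max_{|k-k_n|\le\delta n}\Big|\sum_{i\le k}\xi_i-\sum_{i\le k_n}\xi_i\Big|>s_n\Big)\le4\delta L.
\]
Together with~\eqref{eq:decomp}, this gives
\begin{equation}\label{eq:replace}
\P_x\Big(\Big|Z_n-n\mu(s_n)-\sum_{i\le k_n}\xi_i\Big|>2s_n\Big)\to0.
\end{equation}
Choose $C_0$ with $\P(|Y_1^0|+\Delta_1\le C_0)\ge1/2$. Restricting to $\{|\xi_2|\le C_0\}$ gives
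\[
\E[(\xi_1-\xi_2)^2\wedge s_n^2]\ge\Theta_0(s_n)/4-C_0^2/2.
\]
By~\eqref{eq:Esseen} and~\eqref{eq:replace}, $\limsup_nQ_n(x,t_n)\le C/\sqrt L$, with $C$ independent of $L$. Let $L\to\infty$. Taking $t_n$ to be any multiple of $\sqrt n$ gives complete failure.
\end{proof}

\subsection{Approximate solutions of the Poisson equation}

\begin{proof}[Proof of Lemma~\ref{lem:KV}]
\underline{Part (a).}
We use a Ces\`aro version of the construction in~\cite[Sec.~2]{BRZ26}. Fix $n$ and put $w_k(x)=\E_xe^{iZ_k/\sqrt n}$ and $w=n^{-1}\sum_{k<n}w_k$. Since $w_{k+1}=e^{i\bar g/\sqrt n}Pw_k$, we have $\Gamma(w_k)=\pi(|w_k|^2-|w_{k+1}|^2)$. This recursion and the convexity of $\Gamma$ give
\[
n\Gamma(w)\le1-\pi(|w_n|^2),\qquad(I-P)w=(e^{i\bar g/\sqrt n}-1)Pw+(1-w_n)/n.
\]
By the CLT, as $n\to\infty$ we have pointwise $w_n\to e^{-\sigma_g^2/2}$ and $w\to c_0=\int_0^1e^{-s\sigma_g^2/2}\,\ud s>0$. Hence $Pw\to c_0$ as well. The functions $u_n=\sqrt n\,\operatorname{Im}(w)/c_0$ have the required properties.

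\smallskip\noindent\underline{Part (b).}
Write $\|\cdot\|$ for the $L^2$ norm under the stationary law, and note that
\[
2\cE(u)=\Gamma(u)+\|(I-P)u\|^2.
\]
If the CLT holds, part~(a) gives $\sup_n\cE(u_n)<\infty$ and $\pi(\bar g\psi)=\lim_n\pi(\psi(I-P)u_n)$. So~\eqref{eq:sector} implies~\eqref{eq:KV}.

The converse is the usual resolvent argument~\cite{KV86}. Inequality~\eqref{eq:KV} extends to $\psi\in L^2(\pi)$. For $u=((1+1/n)I-P)^{-1}\bar g$, it gives
\[
\|u\|^2/n+\cE(u)=\pi(\bar gu)\le C\cE(u)^{1/2},
\]
so $\Gamma(u)\le2\cE(u)\le C$ and $\|u\|\le C\sqrt n$. Now
\[
Z_n=\sum_{k<n}\big(u(X_{k+1})-Pu(X_k)\big)+u(X_0)-u(X_n)+\frac1n\sum_{k<n}u(X_k),
\]
where the first sum has orthogonal terms. Hence $\|Z_n\|\le C\sqrt n$, and the CLT holds by Proposition~\ref{prop:dichotomy}.
\end{proof}

\section{Proofs for ULA}
\label{sec:ULAproofs}
Write $p(x,y)$ for the transition density. For $R\ge1$, put $\langle x\rangle_R=R+|x|$ and $\langle x\rangle=\langle x\rangle_1$. By~\eqref{eq:target}, $|b(x)|\le C/\langle x\rangle$. If a positive function $q$ satisfies $|\nabla\log q|\le C/\langle\cdot\rangle_R$, integration along a segment gives
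\begin{equation}\label{eq:slow}
q(x)/q(y)\le(1+|x-y|)^{2C},\qquad\text{and also}\qquad\langle y\rangle_R/\langle x\rangle_R\le1+|x-y|.
\end{equation}
Fix a smooth radial $\chi:\R^d\to[0,1]$ with $\chi=0$ on $\{|x|\le2\}$ and $\chi=1$ on $\{|x|\ge3\}$.

\subsection{The invariant density}

\begin{lem}\label{lem:density}
We have $\pi_\gamma\asymp\pi$ on $\R^d$.
\end{lem}

\begin{proof}
We construct an invariant density for a modified drift by a contraction argument, and then compare the two chains. For large $R$, put $\tilde b=\chi(\cdot/R)b$, and let $\tilde P$ be the corresponding kernel, with density $\tilde p$. Then $\tilde b=\nabla\log\tilde\pi$ for a radial $\tilde\pi$ equal to $\pi$ on $\{|x|\ge3R\}$, and $|\tilde b|\le C/\langle\cdot\rangle_R$. Here and in Steps~1 and~2, constants do not depend on $R$.

\smallskip\noindent\emph{Step 1: a sufficient condition for invariance.}
Let $k$ be the radial Schwartz function with Fourier transform $\hat k(\zeta)=\gamma|\zeta|^2/(e^{\gamma|\zeta|^2}-1)$. Note that $\int k=1$. For integrable $\mu$, define the vector field
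\[
J\mu(y)=\int\kappa(y,x)\tilde b(x)\mu(x)\,\ud x,\qquad\kappa(y,x)=\int_0^1k(y-x-t\gamma\tilde b(x))\,\ud t.
\]
Then $\gamma\Div J\mu=k*(\mu-\mu_1)$, where $\mu_1$ is the image of $\mu$ under $x\mapsto x+\gamma\tilde b(x)$. If $\nabla\mu=J\mu$, taking Fourier transforms gives $-\gamma|\zeta|^2\hat\mu=\hat k\,(\hat\mu-\hat\mu_1)$. Equivalently, $\hat\mu=e^{-\gamma|\zeta|^2}\hat\mu_1$, that is, $\mu\tilde P=\mu$.

\smallskip\noindent\emph{Step 2: solving $\nabla\mu=J\mu$.}
Put $\bar\pi=k*\tilde\pi$, so that $\nabla\bar\pi=k*(\tilde b\tilde\pi)$. For every $N$,
\[
|\kappa(y,x)|+\langle x\rangle_R|\kappa(y,x)-k(y-x)|\le C_N(1+|x-y|)^{-N}.
\]
Together with~\eqref{eq:slow} and the bound on $\tilde b$, this yields
\begin{equation}\label{eq:defect}
|\bar\pi-\tilde\pi|\le C\tilde\pi/\langle\cdot\rangle_R,\qquad|J\bar\pi-\nabla\bar\pi|\le C\tilde\pi/\langle\cdot\rangle_R^2.
\end{equation}
In particular, $\tilde\pi/2\le\bar\pi\le2\tilde\pi$ for large $R$. For $\mu=(1+\rho)\bar\pi$, the equation $\nabla\mu=J\mu$ reads
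\begin{equation}\label{eq:fixed}
\nabla\rho=\frac{J\bar\pi-\nabla\bar\pi}{\bar\pi}+\frac{\rho\,(J\bar\pi-\nabla\bar\pi)+\big(J(\rho\bar\pi)-\rho J\bar\pi\big)}{\bar\pi}.
\end{equation}
Consider the Banach space of radial $C^1$ functions $\rho$ that vanish at infinity and have finite norm $\|\rho\|=\sup_y\langle y\rangle_R^2|\nabla\rho(y)|$. Its elements satisfy
\[
|\rho(y)|\le\|\rho\|/\langle y\rangle_R,\qquad|\rho(x)-\rho(y)|\le(1+|x-y|)^3\|\rho\|/\langle y\rangle_R^2.
\]
By~\eqref{eq:defect}, the first term on the right of~\eqref{eq:fixed} is bounded by $C/\langle\cdot\rangle_R^2$. Since
\[
\big(J(\rho\bar\pi)-\rho J\bar\pi\big)(y)=\int\kappa(y,x)\tilde b(x)\bar\pi(x)(\rho(x)-\rho(y))\,\ud x,
\]
the second term is bounded by $C\|\rho\|/\langle\cdot\rangle_R^3$.

The right side of~\eqref{eq:fixed} is a continuous vector field that commutes with all orthogonal maps. It is therefore the gradient of a unique element of our space. So~\eqref{eq:fixed} is the fixed-point equation of an affine map with Lipschitz constant at most $C/R$. For large $R$ it has a solution, with $\|\rho\|\le C$ and hence $|\rho|\le1/2$. Fix such an $R$. Then $\tilde P$ has a continuous invariant density $\mu\asymp\pi$.

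\smallskip\noindent\emph{Step 3: comparison.}
Let $K=\gamma\sup|b|$, $R'=3R+2K+2$ and $B=\{|x|\le R'\}$. Take $|y|\ge R'$, $|x|\le3R$ and $x'$ in the unit ball centred at $(R'-1)y/|y|$. The means of $P(x,\cdot)$ and $\tilde P(x,\cdot)$ are at distance at least $|y|-3R-K$ from $y$, and the mean of $P(x',\cdot)$ is at most this far from $y$. Hence
\[
p(x,y)\vee\tilde p(x,y)\le p(x',y)=\tilde p(x',y).
\]
The two kernels agree outside $\{|x|\le3R\}$, and $x'\in B$. It follows that $\int_Bp(x,y)\,\ud x\asymp\int_B\tilde p(x,y)\,\ud x$ for $|y|\ge R'$, and by continuity for all $y$.

Both $\pi_\gamma$ and $\mu$ are continuous and positive, so $(\pi_\gamma\ind_B)P\asymp(\mu\ind_B)\tilde P$. Both chains are irreducible with a finite invariant measure, and Kac's formula gives
\[
\pi_\gamma=\sum_{n\ge0}(\pi_\gamma\ind_B)P(\ind_{B^c}P)^n,\qquad\mu=\sum_{n\ge0}(\mu\ind_B)\tilde P(\ind_{B^c}P)^n.
\]
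Thus $\pi_\gamma\asymp\mu\asymp\pi$.
\end{proof}

\subsection{The sector condition}
Write $\pi(x)p(x,y)=(1+a(x,y))s(x,y)$, with $s$ symmetric and $a$ antisymmetric. Then $a(x,y)$ is the hyperbolic tangent of one half of
\[
\log\frac{\pi(x)p(x,y)}{\pi(y)p(y,x)}=\log\frac{\pi(x)}{\pi(y)}+\frac12(y-x)\cdot(b(x)+b(y))-\frac\gamma4\big(|b(x)|^2-|b(y)|^2\big).
\]
By~\eqref{eq:slow} and the bound on $b$,
\begin{equation}\label{eq:as}
|a(x,y)|\le\frac{C(1+|x-y|)^2}{\langle x\rangle},\qquad c\,\pi(x)\ind\{|x-y|\le1\}\le s(x,y)\le C\pi(x)e^{-|x-y|}.
\end{equation}
For bounded $\psi$, put $\sD\psi(x,y)=\psi(y)-\psi(x)$ and $\sA\psi(x,y)=(\psi(x)+\psi(y))/2$. These satisfy the product rule $\sD(u\psi)=\sA u\,\sD\psi+\sA\psi\,\sD u$. Let $\|\cdot\|_s$ be the norm of $L^2(s(x,y)\,\ud x\,\ud y)$, and set
\[
\|\psi\|_*^2=\|\sD\psi\|_s^2+\pi(\psi^2/\langle\cdot\rangle^2).
\]
The Dirichlet form $\cE$ is taken with respect to $\pi_\gamma$. By Lemma~\ref{lem:density} and~\eqref{eq:as},
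\begin{equation}\label{eq:basic}
\cE(\psi)\asymp\|\sD\psi\|_s^2,\qquad\iint a^2\,\sA(\psi^2)\,s\le C\|\psi\|_*^2.
\end{equation}

We need a discrete form of the weighted Poincar\'e inequality for Cauchy-type laws (cf.~\cite{BL09}). Let $\psi_1$ be the convolution of $\psi$ with a fixed smooth probability density supported in the unit ball. The lower bound on $s$ gives
\begin{equation}\label{eq:mollify}
\pi\big((\psi-\psi_1)^2+|\nabla\psi_1|^2\big)\le C\|\sD\psi\|_s^2.
\end{equation}
Let $u\in C^1$ be bounded, with bounded gradient, and vanish on the unit ball. Integration by parts against $\Div(x|x|^{-v-d-2})=-(v+2)|x|^{-v-d-2}$, followed by the Cauchy--Schwarz inequality, gives Hardy's inequality
\begin{equation}\label{eq:Hardy}
\pi(u^2/\langle\cdot\rangle^2)\le C\pi(|\nabla u|^2).
\end{equation}
Let $\theta$ be the average of $\psi_1$ over $\{|x|\le3\}$. Apply~\eqref{eq:Hardy} to $\chi\cdot(\psi_1-\theta)$, and the Poincar\'e inequality to $\psi_1$ on this ball. With~\eqref{eq:mollify}, we obtain
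\begin{equation}\label{eq:Poincare}
\inf_{\theta\in\R}\|\psi-\theta\|_*\le C\|\sD\psi\|_s.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ULA}\textup{(I)}]
By Lemma~\ref{lem:density}, $\varrho=\pi_\gamma/\pi\asymp1$. For bounded $u,\psi$, symmetrisation gives
\begin{equation}\label{eq:form}
\pi(\psi(I-P)u)=\iint\big(\tfrac12\sD\psi-a\,\sA\psi\big)\,\sD u\;s.
\end{equation}
By~\eqref{eq:basic} and $(\sA\psi)^2\le\sA(\psi^2)$, its absolute value is at most $C\|\psi\|_*\|\sD u\|_s$.

To pass from $\pi$ to $\pi_\gamma$, we use an estimate of Caccioppoli type. Invariance of $\pi_\gamma$ means that $\pi(\varrho(I-P)u)=0$. With $u=\varrho\psi^2$, formula~\eqref{eq:form} becomes
\[
0=\iint\big(\tfrac12\sD\varrho-a\,\sA\varrho\big)\big(\sA(\psi^2)\,\sD\varrho+2\,\sA\varrho\,\sA\psi\,\sD\psi\big)\,s.
\]
Put $S^2=\iint\sA(\psi^2)(\sD\varrho)^2s<\infty$. Expanding the product and using the Cauchy--Schwarz inequality and~\eqref{eq:basic}, we get $S^2\le C(S\|\psi\|_*+\|\psi\|_*^2)$. Hence $S\le C\|\psi\|_*$. The product rule and $|\sD(1/\varrho)|\le C|\sD\varrho|$ now give
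\begin{equation}\label{eq:multiplier}
\|\varrho\psi\|_*+\|\psi/\varrho\|_*\le C\|\psi\|_*.
\end{equation}
For every $\theta\in\R$ it follows that
\[
|\pi_\gamma(\psi(I-P)u)|=|\pi(\varrho(\psi-\theta)(I-P)u)|\le C\|\psi-\theta\|_*\|\sD u\|_s.
\]
By~\eqref{eq:Poincare} and~\eqref{eq:basic}, this is the sector condition.
\end{proof}

\subsection{The characterisation of the CLT}

\begin{proof}[Proof of Theorem~\ref{thm:ULA}\textup{(II)}]
We first show that the CLT forces $g\in L^2(\pi)$. For bounded $u$, put $e(x,y)=u(y)-Pu(x)$, so that $\Gamma(u)=\iint e(x,y)^2\pi_\gamma(x)p(x,y)\,\ud x\,\ud y$. We have
\[
(I-P)u(y)=e(x,y)-e(x,z)+e(y,z).
\]
Square this identity, average over $x$ and $z$ in the unit ball centred at $y$, and integrate against $\pi(y)\,\ud y$. Since $\pi_\gamma(x)p(x,z)\ge c\pi(y)$ for all $x,z$ in that ball, we obtain
\[
\pi\big(((I-P)u)^2\big)\le C\Gamma(u).
\]
If the CLT holds, Lemma~\ref{lem:KV}(a) and Fatou's lemma give $\pi(\bar g^2)\le C\sigma_g^2$. Thus $g\in L^2(\pi)$, and $\sigma_g^2>0$ unless $\bar g=0$ almost everywhere.

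Now let $g\in L^2(\pi)$. By part~(I) and Lemma~\ref{lem:KV}(b), the CLT holds if and only if $|\pi_\gamma(\bar g\psi)|\le C\|\sD\psi\|_s$ for all bounded $\psi$. Since $\pi_\gamma(\bar g)=0$, \eqref{eq:Poincare} allows us to replace $\|\sD\psi\|_s$ by $\|\psi\|_*$. By~\eqref{eq:multiplier}, the CLT is therefore equivalent to
\begin{equation}\label{eq:star}
|\pi(\bar g\psi)|\le C\|\psi\|_*\qquad\text{for all bounded }\psi.
\end{equation}

It remains to show that~\eqref{eq:star} and~\eqref{eq:ULAcond} are equivalent. Let $\psi\in C_c^\infty(\{|x|>1\})$. Writing $\sD\psi$ as an integral of $\nabla\psi$ along a segment, and using~\eqref{eq:slow}, \eqref{eq:as} and~\eqref{eq:Hardy}, we get $\|\psi\|_*^2\le C\pi(|\nabla\psi|^2)$. So~\eqref{eq:star} implies~\eqref{eq:ULAcond}.

Conversely, assume~\eqref{eq:ULAcond} and decompose a bounded $\psi$ as
\[
\psi=(\psi-\psi_1)+(1-\chi)\psi_1+\chi\psi_1.
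\]
By~\eqref{eq:mollify}, the first two terms have $L^2(\pi)$ norm at most $C\|\psi\|_*$, which suffices because $g\in L^2(\pi)$. The third term is the bounded pointwise limit, as $L\to\infty$, of $\chi\psi_1(1-\chi(\cdot/L))\in C_c^\infty(\{|x|>1\})$. The gradients of these functions have $L^2(\pi)$ norm at most $C\|\psi\|_*+C\sup|\psi|/L$. This proves~\eqref{eq:star}. The last assertion of the theorem follows from Proposition~\ref{prop:dichotomy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ULA}]
In case~(a), $g\in L^2(\pi)$, and~\eqref{eq:ULAcond} follows from the Cauchy--Schwarz inequality and~\eqref{eq:Hardy}.

In case~(b), choose a smooth $\eta\ge0$, not identically zero, with compact support in the intersection of the cone and $\{1<|x|<2\}$. For a large fixed $j_0$, put
\[
\psi(x)=\sum_{j=j_0}^N4^jh(2^j)\eta(2^{-j}x),\qquad\Sigma_N=\sum_{j=j_0}^Nh(2^j)^22^{j(2-v)}.
\]
The summands of $\psi$ have disjoint supports, so $|\pi(\bar g\psi)|\ge c\Sigma_N$ and $\pi(|\nabla\psi|^2)\le C\Sigma_N$. The assumption on $h$ gives $\Sigma_N\to\infty$. Hence~\eqref{eq:ULAcond} is violated, and the CLT fails completely.
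\end{proof}

\end{document}
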